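\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\allowdisplaybreaks
\title[No supercritical solitary waves]{No supercritical solitary waves exist in 2D with strong surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every solitary wave of the 2D finite depth irrotational water wave equations with strong surface tension, $\sigma\geq hc^2/3$, is subcritical: $c^2<gh$. We also prove that, for any surface tension, supercritical solitary waves are waves of elevation and obey $c^2<2gh$. No assumption is made on the amplitude, symmetry or rate of decay, and the free surface may overhang.
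\end{abstract}

\maketitle

\section{Introduction}

A basic question about solitary water waves is at which speeds they can travel. Consider a two dimensional irrotational fluid of unit density and depth $h$, with gravity $g$ and surface tension $\sigma$. A wave of speed $c>0$ is described by the Froude and Bond numbers
\[
F=\frac{c}{\sqrt{gh}},\qquad b=\frac{\sigma}{hc^2}.
\]
The wave is called subcritical if $F<1$ and supercritical if $F>1$, and the surface tension is called strong if $b\geq\frac13$. Without surface tension, all solitary waves satisfy $1<F<\sqrt2$. With strong surface tension, all the solitary waves that have been constructed are subcritical. The purpose of this article is to show that this is necessarily so. Table 1 records, to the best of our knowledge, what was known for waves of arbitrary size and shape. An entry ``Yes'' means that waves exist for some parameters in the given range.

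\begin{center}
\begin{tabular}{|l|c|c|c|}
\multicolumn{4}{c}{Table 1: Existence of 2D solitary waves, by speed}\\
\hline
Surface tension & $F<1$ & $1<F<\sqrt2$ & $F\geq\sqrt2$\\
\hline
None, $b=0$ & No & Yes & No\\
Weak, $0<b<1/3$ & Yes & Unknown & Unknown\\
Strong, $b\geq 1/3$ & Yes & Unknown & Unknown\\
\hline
\end{tabular}
\end{center}
\medskip

We complete the last row and the last column. Informally, our results are the following.

\begin{thm}\label{informal}
For 2D finite depth irrotational solitary waves, whose free surface need not be a graph:
\begin{enumerate}[(a)]
\item If $b\geq\frac13$, then $F<1$.
\item For every $b\geq0$ we have $F<\sqrt2$. Moreover, $F>1$ if and only if the whole surface lies above its asymptotic level.
\end{enumerate}
\end{thm}

The precise statements are Theorem~\ref{Main} for (a) and Theorem~\ref{Bounds} for (b). The latter also bounds the amplitude. The bound in (a) is optimal, since for each $b>\frac13$ there are solitary waves with $F$ arbitrarily close to $1$ \cite{AK}.

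\subsection*{Historical perspectives}
For pure gravity waves of elevation, the inequalities $1<F<\sqrt2$ go back to Starr \cite{Starr}; see also \cite{KP,McLeod}. Craig and Sternberg \cite{CS} proved that supercritical gravity waves are symmetric waves of elevation. Subcritical gravity waves were ruled out only much later, by Kozlov, Lokharu and Wheeler \cite{KLW}. Lokharu and Weber \cite{LW} have since lowered the upper bound to $F<1.3451$. The proofs of elevation and symmetry compare velocities at touching points of two surfaces. The curvature enters such comparisons with the wrong sign, so these proofs, and the upper bounds which depend on them, do not extend to $\sigma>0$.

With surface tension, subcritical solitary waves were constructed by Amick and Kirchg\"assner \cite{AK} for $b>\frac13$, and by Iooss and Kirchg\"assner \cite{IK} for $b<\frac13$. Even for strong surface tension they can have many troughs and oscillating tails \cite{BGT}. Integral identities show that $F\neq1$, that waves of depression are subcritical, and that waves of elevation are supercritical; see \cite{AK} and \cite[Section 8]{Wheeler}. These facts do not exclude supercritical waves. Neither does the linear theory: a supercritical wave would travel at the speed of a linear periodic wave, but such embedded solitary waves do occur in model equations. For $b<\frac13$ and $F$ slightly above $1$ there are waves which are solitary up to small ripples at infinity \cite{Beale}. Sun \cite{Sun} showed that for small waves with $b$ close to $\frac13$ the ripples cannot vanish, and the computations in \cite{CVL} support non-existence more generally.

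The result closest to ours is that of Ifrim, Pineau, Tataru and Taylor \cite{IPTT}, who proved that there are no solitary waves when $g=0$, that is, when $F=\infty$. It followed the infinite depth results in \cite{Hur,IT}. Their idea is to take the logarithm of the derivative of the conformal map, which turns the problem into a $\sinh$ equation, and then to apply a truncated Pohozaev multiplier for which all terms have one sign. We follow this strategy, but gravity creates two obstacles. The multiplier of \cite{IPTT} no longer produces exact derivatives, and the potential energy competes with the surface energy. We therefore use a different multiplier, which leads to the flow force flux function of \cite{KLW}, and we combine three truncated identities instead of one. The sum has a positive integrand provided that the wave is one of elevation, of limited height.

This information is supplied by part (b) of Theorem~\ref{informal}. On the axis of a symmetric wave, the Cauchy--Schwarz inequality gives a classical lower bound for the flow force; see \cite{KP} and \cite[Section 2]{LW}. We show that, without any symmetry, the same bound holds at the lowest trough, and at the end of a certain curve along which the velocity is horizontal.

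We do not decide the remaining entry of Table 1. We also note that the Bond number is often defined as $\sigma/(gh^2)=bF^2$. In these terms we prove that a supercritical wave must satisfy $3\sigma/(gh^2)<F^2<2$. Thus all solitary waves are subcritical when $\sigma/(gh^2)\geq\frac23$, while a window of speeds is left open below this value. Finally, irrotationality cannot simply be dropped, since pure capillary solitary waves exist on flows of constant vorticity \cite{HLTZ}.

\section{The equations in Eulerian coordinates}

We work in a frame moving with the wave. The fluid occupies the region $\Omega$ between the bottom $\{y=0\}$ and a simple curve $\Gamma$, which is asymptotic to $\{y=h\}$. The velocity is $(\psi_y,-\psi_x)$, where the stream function $\psi$ solves
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\Delta\psi=0 &&\text{in }\Omega,\\
&\psi=0 &&\text{on }\{y=0\},\\
&\psi=ch &&\text{on }\Gamma,\\
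&\tfrac12|\nabla\psi|^2+g(y-h)-\sigma\kappa=\tfrac12c^2 &&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
and $\nabla\psi\to(0,c)$ at infinity. Here $g,\sigma\geq0$, and $\kappa$ is the curvature of $\Gamma$, taken to be positive for the graph of a convex function. From now on we choose units in which $h=c=1$, so that
\[
g=F^{-2},\qquad \sigma=b.
\]

The following computation is only a guide to the proof. Small long waves, with elevation $\eta$, formally satisfy
\[
\left(\tfrac13-\sigma\right)\eta_{xx}-(1-g)\eta+\tfrac32\eta^2=0.
\]
Multiplying by $x\eta_x$ and by $\eta$, and eliminating $\int\eta^2$ in the usual way, we find
\begin{equation}\label{model}
\int_\R \eta^3+4\left(\sigma-\tfrac13\right)\eta_x^2\,dx=0.
\end{equation}
For $\sigma\geq\frac13$ this excludes positive solutions. In Section~\ref{Sec4} we prove that supercritical solutions of \eqref{Euler} are positive. In Section~\ref{Sec5} we find a substitute for \eqref{model} which is valid at all amplitudes.

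\section{The equations in holomorphic coordinates}

Let $S=\{\alpha+i\beta:0<\beta<1\}$. We call $\{\beta=0\}$ the bottom and $\{\beta=1\}$ the top. A function on $\overline S$ is said to \emph{vanish at infinity} if it tends to zero as $|\alpha|\to\infty$, uniformly in $\beta$. We parametrize the fluid by the inverse of the complex potential,
\[
z=x+iy:S\to\Omega,\qquad \psi(z(\alpha+i\beta))=\beta,
\]
and we denote the elevation of the surface by $\eta(\alpha)=y(\alpha,1)-1$.

\subsection{The solitary wave equations}
Suppose that $z'$ has no zeros in $\overline S$, is real on the bottom, and that $z'-1$ vanishes at infinity. Then $z'>0$ on the bottom, and as in \cite{IPTT} we may define
\[
T=\log z'=U+iV,
\]
with $V=0$ on the bottom. The function $T$ vanishes at infinity. The fluid speed is $e^{-U}$, and on the top $V$ is the inclination of the surface, so that $\kappa=e^{-U}V_\alpha$. The last equation in \eqref{Euler} becomes
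\begin{equation}\label{Sinh}
2\sigma V_\alpha=e^{-U}-(1-2g\eta)e^{U}\qquad\text{on the top}.
\end{equation}
For $g=0$ this is the $\sinh$ equation of \cite{IPTT}, up to normalization.

\begin{defn}\label{Def}
A \emph{solitary wave} is an injective map $z\in C^2(\overline S)$, holomorphic in $S$ and real on the bottom, such that $z'$ has no zeros in $\overline S$, $z'-1$ vanishes at infinity, $z'\not\equiv1$, and \eqref{Sinh} holds.
\end{defn}

\begin{rem}
The regularity assumption is local, and no integrability is required. In particular, the energy may be infinite. The map $z$ is proper, so it is a homeomorphism of $\overline S$ onto $\overline\Omega$. It maps the bottom onto the real axis, so injectivity gives $1+\eta>0$.
\end{rem}

\subsection{The flow force}
Let $\tilde z$ be a primitive of $1/z'$ which is real on the bottom, and let $\tilde y=\Im\tilde z$. Then
\begin{equation}\label{grad}
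\nabla y=e^{U}(\sin V,\cos V),\qquad \nabla\tilde y=e^{-U}(-\sin V,\cos V).
\end{equation}
Integrating in $\beta$, we see that $y-\beta$ and $\tilde y-\beta$ vanish at infinity. Hence so do
\[
\Phi=y+\tilde y-2\beta,\qquad P=y\tilde y-\beta^2.
\]
The harmonic function $\Phi$ is the flow force flux function of \cite{KLW}. It is zero on the bottom, and
\begin{equation}\label{Phibeta}
\Phi_\beta=2\cosh U\cos V-2.
\end{equation}
For $P$ we have $\Delta P=2\nabla y\cdot\nabla\tilde y-2$, so
\begin{equation}\label{LapP}
\Delta P=-4\sin^2V\ \text{ in }S,\qquad P=P_\beta=0\ \text{ on the bottom}.
\end{equation}

Multiplying \eqref{Sinh} by $\sin V$ and using \eqref{grad}, we obtain on the top
\[
\Phi_\alpha=(e^U-e^{-U})\sin V=2g\eta\eta_\alpha-2\sigma V_\alpha\sin V.
\]
We integrate from infinity. This gives, on the top,
\begin{align}
\Phi&=g\eta^2-2\sigma(1-\cos V),\label{Phitop}\\
P&=(1+\eta)\Phi-\eta^2\leq\eta^2\big(g(1+\eta)-1\big).\label{Ptop}
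\end{align}

\subsection{Notation for truncated integrals}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $r\geq1$ let $\chi_r(\alpha)=\chi(|\alpha|-r)$, and write
\[
\av{f}_\beta=\int_\R\chi_r(\alpha)f(\alpha,\beta)\,d\alpha,\qquad \av{f}=\av{f}_1.
\]
Throughout, $o(1)$ denotes a quantity which tends to zero as $r\to\infty$, uniformly in $\beta$. If $f\in C^1(\R)$ tends to zero at infinity, then $\av{f_\alpha}=o(1)$.

\begin{lem}\label{Trunc}
Let $f\in C(\overline S)\cap C^2(S)$ vanish at infinity. Then
\begin{equation}\label{ode}
\frac{d^2}{d\beta^2}\av{f}_\beta=\av{\Delta f}_\beta+o(1),\qquad 0<\beta<1.
\end{equation}
If $f$ is harmonic and zero on the bottom, then $\av f_\beta=\beta\av f+o(1)$. If in addition $f\in C^1(\overline S)$, then $\av{f_\beta}_\beta=\av f+o(1)$ for $0\leq\beta\leq1$.
\end{lem}

\begin{proof}
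The error in \eqref{ode} is $-\int\chi_r''f\,d\alpha$. This is bounded by a constant times the supremum of $|f|$ over $\{|\alpha|\geq r\}$. The other claims follow by integrating \eqref{ode} in $\beta$.
\end{proof}

\section{Bounds for the speed and the amplitude}\label{Sec4}

In this section the surface tension is arbitrary.

\begin{thm}\label{Bounds}
Let $g,\sigma\geq0$. Every solitary wave satisfies one of the following alternatives.
\begin{enumerate}[(i)]
\item We have $g>1$, the function $\eta$ attains its minimum, and
\[
\frac1g-1<\min\eta<0.
\]
\item We have $\frac12<g<1$, the function $\eta$ is everywhere positive, and
\[
\frac1g-1<\max\eta<\frac1{2g}.
\]
\end{enumerate}
\end{thm}

In particular $g\neq0$, so the theorem of \cite{IPTT} holds without its integrability hypothesis. In the original units, (i) says that the surface of a subcritical wave stays at height greater than $c^2/g$ above the bottom.

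In view of \eqref{Ptop}, the main task is to find points on the top where $P>0$. We do this in two lemmas.

\begin{lem}\label{Trough}
If $\eta$ attains its infimum at $\alpha_0$, then $P(\alpha_0,1)>0$.
\end{lem}

\begin{proof}
We argue in the Eulerian variables. Write $z(\alpha_0+i)=x_0+iH$ and $\Sigma=\R\times(0,H)$. The strip $\Sigma$ meets $\Omega=z(S)$ but not $\partial\Omega$, so $\Sigma\subset\Omega$. Thus
\[
\varphi(x,y)=\frac yH-\psi(x,y)
\]
is a bounded harmonic function in $\Sigma$, of class $C^2(\overline\Sigma)$. It is zero for $y=0$. Its upper trace $f(x)=1-\psi(x,H)$ is non-negative, and $f(x_0)=0$.

The function $f$ does not vanish on any interval. Otherwise that interval would be a part of the free surface, so $\eta$ and $V$ would be constant on an interval of the top. By \eqref{Sinh} the same would be true of $U$. Then $T$ would be constant in $S$, hence zero, which is excluded.

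Since $d\tilde z/dz=(z')^{-2}=(\psi_y+i\psi_x)^2$ and $\int_0^H\varphi_y(x_0,y)\,dy=0$, we have
\[
\tilde y(\alpha_0,1)=\int_0^H(\psi_y^2-\psi_x^2)(x_0,y)\,dy=\frac1H+\int_0^H(\varphi_y^2-\varphi_x^2)(x_0,y)\,dy.
\]
It remains to show that the last integral is positive. For $n\geq1$ let
\[
k_n=\frac{n\pi}H,\qquad a_n(x)=\int_0^H\varphi(x,y)\sin(k_ny)\,dy.
\]
Integration by parts gives $a_n''-k_n^2a_n=(-1)^nk_nf$. As $a_n$ is bounded,
\[
a_n(x)=\frac{(-1)^{n+1}}2\int_\R e^{-k_n|x-t|}f(t)\,dt.
\]
Consequently,
\[
k_n^2a_n(x_0)^2-a_n'(x_0)^2=k_n^2\int_0^\infty e^{-k_nt}f(x_0-t)\,dt\int_0^\infty e^{-k_nt}f(x_0+t)\,dt>0.
\]
We expand $\varphi_x(x_0,\cdot)$ in sines and $\varphi_y(x_0,\cdot)$ in cosines. Because $\varphi(x_0,\cdot)$ is zero at both endpoints, Parseval's identity yields
\[
\int_0^H(\varphi_y^2-\varphi_x^2)(x_0,y)\,dy=\frac2H\sum_{n\geq1}\big(k_n^2a_n(x_0)^2-a_n'(x_0)^2\big)>0.\qedhere
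\]
\end{proof}

\begin{lem}\label{Crest}
If $U$ is positive somewhere on the bottom, then $P$ is positive somewhere on the top.
\end{lem}

\begin{proof}
We first join the bottom to the top by a curve on which $V=0$. Extend $T$ by Schwarz reflection to $S'=\{|\beta|<1\}$. Let $U_0>0$ be the maximum of $U$ on the real axis, attained at $\alpha_0$. Near any point, a non-constant holomorphic function is a constant plus a power of a local coordinate. Hence we can lift the ray $[U_0,\infty)$ through $T$, starting at $\alpha_0$ and choosing a branch at each critical point. Let
\[
\gamma:[U_0,U_1)\to S',\qquad \gamma(U_0)=\alpha_0,\qquad T(\gamma(s))=s,
\]
be a maximal continuous lift. It is smooth outside a locally finite subset of $[U_0,U_1)$.

Since $T$ is bounded and vanishes at infinity, $U_1$ is finite and $\gamma$ is bounded. By the choice of $U_0$, the curve does not return to the real axis. After a reflection we may therefore assume that $p(s)=\Im\gamma(s)\in(0,1)$ for $s>U_0$. If $\gamma$ had a limit point in $S'$ as $s\to U_1$, the local form of $T$ would force it to converge to that point, and would allow us to continue it. So there is a sequence $s_j\to U_1$ along which $\gamma$ converges to a point $\zeta_1$ on the top.

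On $\gamma$ we have $z'=e^s$ and $\tilde z'=e^{-s}$. Therefore, wherever $\gamma$ is smooth,
\[
\frac d{ds}\big(y\circ\gamma-e^sp\big)=-e^sp,\qquad \frac d{ds}\big(\tilde y\circ\gamma-e^{-s}p\big)=e^{-s}p.
\]
Let $\rho(t)=p(U_1-t)$ for $0<t<U_1-U_0$, and $\rho(t)=0$ for larger $t$. Integrating from $U_0$ to $s_j$ and passing to the limit, we get
\[
y(\zeta_1)=e^{U_1}(1-I_-),\qquad \tilde y(\zeta_1)=e^{-U_1}(1+I_+),\qquad I_\pm=\int_0^\infty e^{\pm t}\rho(t)\,dt.
\]
Since $0<I_-<1$, we may write $1-I_-=e^{-\tau}$ with $\tau>0$. Then
\[
1+I_+-e^\tau=\int_0^\infty\big(\rho(t)-\mathbf 1_{(0,\tau)}(t)\big)\big(e^t-e^{2\tau-t}\big)\,dt.
\]
Both factors in the integrand are negative for $t<\tau$ and non-negative for $t>\tau$. Hence $y(\zeta_1)\tilde y(\zeta_1)=e^{-\tau}(1+I_+)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bounds}]
Since $\eta$ tends to zero at infinity, $\inf\eta\leq0$. Suppose that the infimum is attained. At a minimum point, Lemma~\ref{Trough} and \eqref{Ptop} give $\eta\neq0$ and $g(1+\eta)>1$. This is alternative (i).

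Suppose now that the infimum is not attained, so that $\eta>0$ everywhere. By the maximum principle and Hopf's lemma applied to $y-\beta$, we have $U>0$ on the bottom. Lemma~\ref{Crest} and \eqref{Ptop} then give
\begin{equation}\label{lower}
g(1+\max\eta)>1.
\end{equation}
Next, the maximum principle gives $y\leq(1+\max\eta)\beta$ in $S$. So at a point of the top where $\eta$ is maximal we have $y_\alpha=0$ and $y_\beta>0$, that is, $\cos V=1$. At this point $e^UV_\alpha=\eta_{\alpha\alpha}\leq0$, and \eqref{Sinh} shows that
\begin{equation}\label{upper}
2g\max\eta<1.
\end{equation}
Together, \eqref{lower} and \eqref{upper} imply $g>\frac12$.

It remains to see that $g<1$. For graphs this is known \cite{Wheeler}, and we include a proof in our setting. Multiplying \eqref{Sinh} by $\cos V$ and using \eqref{grad}, we find on the top
\[
2\sigma(\sin V)_\alpha=\Phi_\beta-2(y_\beta-1)+2g\eta+g\,\partial_\beta(y-\beta)^2.
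\]
We apply Lemma~\ref{Trunc} to $\Phi$, to $y-\beta$, and to the subharmonic function $(y-\beta)^2$. This gives, respectively,
\[
\av{\Phi_\beta}=\av{\Phi_\beta}_0+o(1),\qquad \av{y_\beta-1}=\av\eta+o(1),\qquad \av{\partial_\beta(y-\beta)^2}\geq o(1).
\]
Using \eqref{Phibeta}, we arrive at
\[
(1-g)\av\eta\geq\av{\cosh U-1}_0+o(1).
\]
The right hand side is positive for large $r$. As $\eta>0$, we conclude that $g<1$.
\end{proof}

\section{No supercritical solitary waves when the surface tension is strong}\label{Sec5}

We now come to our main result.

\begin{thm}\label{Main}
Let $\sigma\geq\frac13$ and $0\leq g\leq1$. Then there are no solitary waves in the sense of Definition~\ref{Def}.
\end{thm}

\begin{proof}
Suppose that there is one. By Theorem~\ref{Bounds},
\begin{equation}\label{range}
\frac12<g<1,\qquad 0<\eta<\frac1{2g}.
\end{equation}
On the top we use the abbreviations
\[
w=1-2g\eta,\qquad \mu=1-\cos V,\qquad \nu=\cos^2\frac V2=1-\frac\mu2.
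\]
By \eqref{range} we have $0<w<1-\eta<1$.

\medskip
\noindent\emph{Step 1: A bound for the slope.} We claim that on the top
\begin{equation}\label{slope}
|V|<\frac\pi2,\qquad \mu\leq\frac34(1-\eta).
\end{equation}
Let $G=8g\sigma\mu-w^2$. By \eqref{Sinh} and \eqref{grad},
\[
G_\alpha=4g\sin V\,(2\sigma V_\alpha+we^U)=4ge^{-U}\sin V.
\]
Also, $G<0$ at the zeros of $V$, and $G\to-1$ at infinity. Suppose that $V(\alpha_1)>0$ and that $V\leq\pi$ on $[\alpha_1,\infty)$. Then $G$ is non-decreasing from $\alpha_1$ up to the next zero of $V$, or up to $+\infty$ if there is none. Hence $G(\alpha_1)<0$. Since $8g\sigma>\frac43$, at $\alpha_1$ we have
\[
\mu\leq\frac34w^2\leq\frac34(1-\eta).
\]
If $V$ took the value $\pi$, we could choose $\alpha_1$ to be the last point where it does so, and obtain $2\leq\frac34$. Thus $V<\pi$ everywhere, and the bound for $\mu$ holds wherever $V>0$. Negative values of $V$ are treated in the same way, moving to the left. Finally, $|V|<\pi$ and $\mu<1$ imply $|V|<\frac\pi2$.

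\medskip
\noindent\emph{Step 2: Two Pohozaev identities.} Lemma~\ref{Trunc} applied to $\Phi$, together with \eqref{Phibeta}, gives
\begin{equation}\label{I1}
\av{2(1-\mu)\cosh U-2-\Phi}=o(1).
\end{equation}
With $\Phi$ given by \eqref{Phitop}, this is the result of testing \eqref{Sinh} with $\sin V$ times a primitive of $\chi_r$. It is our counterpart of the identity in \cite{IPTT}, where $U_\alpha$ is used in place of $\sin V$.

Next we apply \eqref{ode} to $P$. Integrating twice and using \eqref{LapP} and \eqref{Ptop}, we get
\begin{equation}\label{Pid}
\av{\eta^2-(1+\eta)\Phi}=4\int_0^1(1-\beta)\av{\sin^2V}_\beta\,d\beta+o(1).
\end{equation}
To estimate the right hand side by an integral over the top, we introduce the harmonic function
\[
Y=\Im\left(2\sinh\frac T2\right)=2\cosh\frac U2\,\sin\frac V2.
\]
It is zero on the bottom, it vanishes at infinity, and
\[
Y^2=(1+\cosh U)(1-\cos V)\geq\sin^2V.
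\]
Let $R$ be the bounded harmonic function in $S$ which equals $0$ on the bottom and $Y^2$ on the top. By the Poisson formula, $R$ is continuous on $\overline S$ and vanishes at infinity. For each $t\in\R$, the bounded harmonic function $R-2tY+t^2\beta$ is non-negative on $\partial S$, and therefore in $S$. It follows that $Y^2\leq\beta R$. By Lemma~\ref{Trunc},
\[
\av{\sin^2V}_\beta\leq\beta\av R_\beta=\beta^2\av{Y^2}+o(1).
\]
Since $4\int_0^1(1-\beta)\beta^2\,d\beta=\frac13$, we deduce from \eqref{Pid} that
\begin{equation}\label{I2}
\av{\eta^2-(1+\eta)\Phi-\frac\mu3(1+\cosh U)}\leq o(1).
\end{equation}
This is where the threshold $\frac13$ comes from.

\medskip
\noindent\emph{Step 3: A third identity.} We now need a nonlinear version of the multiplier $\eta$ used for \eqref{model}. By \eqref{slope}, the function
\[
\Psi=2\sigma\left(\frac23(V-\sin V)+2\eta\tan\frac V2\right)
\]
is of class $C^1$ on the top and tends to zero at infinity. Hence $\av{\Psi_\alpha}=o(1)$. We compute $\Psi_\alpha$ from \eqref{Sinh}, using $\eta_\alpha=e^U\sin V$ and $\sin V\tan\frac V2=\mu$. The result is
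\begin{equation}\label{I3}
\av{a\,(e^{-U}-we^U)+4\sigma\mu e^U}=o(1),\qquad a=\frac23\mu+\frac\eta\nu.
\end{equation}

Let $J$ be the sum of the integrands in \eqref{I1}, \eqref{I2} and \eqref{I3}, so that
\begin{equation}\label{Jint}
\av J\leq o(1).
\end{equation}
Substituting \eqref{Phitop} and setting $m=2g-1+g\eta$, we have
\begin{align*}
J={}&\left(1-\frac76\mu+a\right)e^{-U}+\left(1-\frac76\mu+4\sigma\mu-wa\right)e^U\\
&-2-m\eta^2+\left(2\sigma(2+\eta)-\frac13\right)\mu.
\end{align*}

\medskip
\noindent\emph{Step 4: Positivity of $J$.} Since $\sigma\geq\frac13$ and $\eta>0$, the last formula gives
\begin{equation}\label{Jlow}
J\geq Ae^{-U}+Be^U-2C,
\end{equation}
where
\[
A=\nu+\frac\eta\nu,\qquad B=\nu-\frac\eta\nu+2g\eta\left(\frac23\mu+\frac\eta\nu\right),\qquad C=\nu+\frac12m\eta^2.
\]
We claim that $AB>C^2$. By \eqref{range},
\begin{equation}\label{mbound}
0<m<2g-\frac12<\frac32g.
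\end{equation}
Using $0<\nu\leq1$, we obtain
\begin{align*}
AB&\geq\nu^2-\frac{\eta^2}{\nu^2}+\frac43g\eta\mu A+2g\eta^2+2g\eta^3,\\
C^2&\leq\nu^2+(2g-1)\eta^2+g\eta^3+\frac14m^2\eta^4.
\end{align*}
We subtract, and use $1-\nu^2\leq\mu$. This yields
\begin{equation}\label{disc}
AB-C^2\geq\eta\mu\left(\frac43gA-\frac\eta{\nu^2}\right)+\eta^3\left(g-\frac14m^2\eta\right).
\end{equation}
For the first term, we have $A\geq2\sqrt\eta$ and $g>\frac12$, while \eqref{slope} gives
\[
\nu^2\geq1-\mu\geq\frac{1+3\eta}4\geq\frac34\sqrt\eta.
\]
Therefore
\[
\frac43gA\geq\frac43\sqrt\eta\geq\frac\eta{\nu^2}.
\]
For the second term, \eqref{range} and \eqref{mbound} give $\frac14m^2\eta<\frac9{32}g$. So the right hand side of \eqref{disc} is positive, as claimed.

Since $A>0$ and $AB>C^2$, we also have $B>0$. By \eqref{Jlow},
\[
J\geq2\sqrt{AB}-2C>0
\]
at every point of the top. Hence $\av J\geq\int_{-1}^1J\,d\alpha>0$ for all $r\geq1$. Letting $r\to\infty$, we contradict \eqref{Jint}.
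\end{proof}

\end{document}
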